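\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\def\cJ{\mathcal{J}}\def\cI{\mathcal{I}}\def\cG{\mathcal{G}}
\def\cH{\mathcal{H}}\def\cM{\mathcal{M}}\def\cF{\mathcal{F}}
\def\ZZ{\mathbb{Z}}\def\sq{\mathsf{q}}\def\st{\mathsf{t}}
\def\sR{\mathsf{R}}\def\sB{\mathsf{B}}
\def\al{\alpha}\def\ga{\gamma}\def\La{\Lambda}\def\De{\Delta}
\DeclareMathOperator\Tr{\mathsf{Tr}}

\title{A free Satake isomorphism and the asymptotic Plancherel formula for non-affine Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Lusztig's asymptotic algebra for the lowest two-sided cell of an irreducible Coxeter group that is neither finite nor affine, with arbitrary positive weights. We prove that its spherical part, and with it the spherical Hecke algebra, has a path algebra as a free factor. We compute the canonical trace along this factor. For a suitable finite parabolic subgroup of maximal weight, we show that the trace admits no nontrivial spectral decomposition: the associated von Neumann algebra is a $\mathrm{II}_1$ factor.
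\end{abstract}

\tableofcontents

\section*{Introduction}

In an affine Weyl group the lowest two-sided Kazhdan-Lusztig cell is governed by the Satake isomorphism. The spherical Hecke algebra is commutative, its Kazhdan-Lusztig basis consists of Weyl characters~\cite{Lus:83}, and the asymptotic algebra of the cell is a matrix algebra over a representation ring~\cite{Xi:90}. As the parameter tends to infinity the Plancherel measure tends to the measure in Weyl's integration formula~\cite{GP:19}. Chapelier-Laget, Guilhot, Little and Parkinson~\cite{CGLP} extended this picture to all cells in type~$\tilde{\mathsf A}_n$. They defined a canonical trace $\Tr^\infty$ on the asymptotic algebra in arbitrary Coxeter type (assuming Lusztig's conjectures P1--P15), and found its spectral decomposition in type~$\tilde{\mathsf A}_n$.

Here we ask what replaces the Satake isomorphism and the asymptotic Plancherel formula outside of affine type, where there is neither a translation lattice nor a dual group. It is known that parabolic Hecke algebras are then noncommutative~\cite{Lec:10,APV:13}. The asymptotic algebra of the lowest cell has been described for groups with complete Coxeter graph by Xie~\cite{Xie:17}, and for universal Coxeter groups with equal parameters it is one of the subregular rings studied by Xu~\cite{Xu:19}. Our aim is a structure theorem that holds for every Coxeter graph and every weight function. The starting point is Lusztig's sharp bound on the structure constants, recently proved by Hu and Xue~\cite{HX} after boundedness was established by Chen and Hu~\cite{CH}. Independent work of Tang and of Gan, Tang and Xie on the sharp bound is recorded in~\cite{HX}.

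Let $(W,S)$ be a Coxeter system of finite rank with positive weight function $L$, and let $H$ be its Hecke algebra. Let $N$ be the largest weight of the longest element $w_I$ of a finite parabolic subgroup $W_I$, and let $\cI$ be the set of those $I\subseteq S$ attaining it. Let $\La$ be the set of elements whose left and right descent sets both lie in~$\cI$. This set indexes a basis of the spherical Hecke algebra, and also of a subring $\cJ_\La$ of the asymptotic algebra $\cJ_\De$ of the lowest cell~$\De$. The two algebras have the same structure constants. The set $\La$ is a category with object set $\cI$, and we single out a set $\cG$ of indecomposable arrows, the \textit{long atoms}. If $W$ is irreducible and neither finite nor affine, we prove the following.
\begin{itemize}
\item The ring $\cJ_\La$ is the free product, over $\ZZ^{\cI}$, of a based subring $\cJ_0$ and the path algebra of the quiver~$\cG$ (see Theorem~\ref{thm:free}). The set $\cG$ is nonempty, and it is infinite if $L(s)<N$ for all $s\in S$ (see Theorem~\ref{thm:exist}).
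\item If $L(s)<N$ for all $s$, then for each $I\in\cI$ and each positive value of the parameter, the parabolic Hecke algebra of $W_I$ maps onto a free algebra of infinite rank (see Corollary~\ref{cor:onto}).
\item With respect to $\Tr^\infty$ the long atoms obey the Wick recursion of a free semicircular system. This determines $\Tr^\infty$ from its restriction to $\cJ_0$ (see Theorem~\ref{thm:wick}).
\item For some $I\in\cI$ the ring $\st_{w_I}\cJ_\De\st_{w_I}$ generates a $\mathrm{II}_1$ factor. If $I$ is unique up to automorphisms of the weighted Coxeter graph, then all of $\cJ_\De$ generates a factor (see Theorem~\ref{thm:factor}).
\end{itemize}
For equal parameters the condition $L(s)<N$ excludes only the universal Coxeter groups. Conjectures P1--P15 are neither used nor proved here. Our results concern the lowest cell only, and the subring $\cJ_0$ is not determined in general.

The idea of the proof is as follows. A term in a product of $\cJ_\De$ is a gallery with folds of total weight $N$, and consecutive folds occur on walls that meet. In a Euclidean space this allows the folds to spread along the whole gallery. Along a hyperbolic direction they must stay close together, and then they can only occur near a factor $w_I$ of the gallery. A long atom has one such factor at each end and none in between. Multiplication by it therefore has just two terms, which are the creation and annihilation operators of Voiculescu's Fock space~\cite{VDN}.

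Section~\ref{sec:1} fixes notation and states the results of Hu and Xue that we need. Section~\ref{sec:2} derives the cell factorisation and the comparison of $\cJ_\La$ with the spherical Hecke algebra, following the models in~\cite{Lus:83,Xi:90,Xi:12,Xie:17}. In Section~\ref{sec:3} we prove the product rule for long atoms and construct them. The free product decomposition is given in Section~\ref{sec:4}, and the asymptotic Plancherel Theorem in Section~\ref{sec:5}.

\section{Background and preliminary results}\label{sec:1}

\subsection{Walls and residues}

Let $(W,S)$ be a Coxeter system with $S$ finite and nonempty, with identity $e$ and length function~$\ell$. Write $D_L(w)$ and $D_R(w)$ for the descent sets of~$w$. We write $x\cdot y$ for a product in which the lengths add.

Let $V$ be the real vector space with basis $(\al_s)_{s\in S}$ and form $(\al_s,\al_t)=-\cos(\pi/m_{st})$, and let $\Phi\subseteq V$ be the root system. Elements of $W$ are also called \textit{chambers}. A pair of roots $\pm\al$ defines a \textit{wall}, which divides the chambers $w$ into two sides according to the sign of $w^{-1}\al$. The \textit{walls of $w$} are those separating $e$ from~$w$.

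A \textit{residue of type $I$} is a coset $wW_I$, and it is \textit{spherical} if it is finite. Its walls are those that \textit{cut} it, that is, separate two of its chambers. Two distinct walls \textit{meet} if their roots satisfy $|(\al,\beta)|<1$. We use two standard facts (see~\cite{AB:08}).
\begin{itemize}
\item[(W1)] Two distinct walls meet if and only if they cut a common spherical residue. If they do not meet, then all spherical residues cut by one of them lie on the same side of the other.
\item[(W2)] If $\al,\beta$ are positive roots and $w^{-1}\al,w^{-1}\beta$ are negative, then $(\al,\beta)>-1$. (Otherwise the cone spanned by $\al$ and $\beta$ contains infinitely many roots.)
\end{itemize}

\subsection{The Hecke algebra and fold sets}

Let $L:W\to\ZZ$ be a weight function with $L(s)>0$ for all $s\in S$, and let $\sR=\ZZ[\sq,\sq^{-1}]$. The Hecke algebra $H$ has $\sR$-basis $(T_w)_{w\in W}$, with $T_xT_y=T_{x\cdot y}$ and
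$$T_s^2=\xi_sT_s+1,\qquad \xi_s=\sq^{L(s)}-\sq^{-L(s)}.$$
Its canonical trace is given by $\Tr(T_w)=\delta_{w,e}$, and $\Tr(T_xT_yT_{z^{-1}})$ is the coefficient of $T_z$ in $T_xT_y$. The Kazhdan-Lusztig basis is denoted $(C_w)$, with $C_w\in T_w+\sum_{v<w}\sq^{-1}\ZZ[\sq^{-1}]T_v$.

Let $x=s_1\cdots s_n$ be a reduced word, let $y\in W$, and let $F\subseteq\{1,\dots,n\}$. Put $y_{n+1}=y$. For $i=n,\dots,1$ put $y_i=y_{i+1}$ if $i\in F$, and $y_i=s_iy_{i+1}$ otherwise. We call $F$ a \textit{fold set} if $s_iy_{i+1}<y_{i+1}$ for all $i\in F$. Its \textit{end} is $y(F)=y_1$, and its \textit{weight} is $\sum_{i\in F}L(s_i)$. Then
\begin{align}\label{eq:folds}
T_xT_y=\sum_{F}\Big(\prod_{i\in F}\xi_{s_i}\Big)T_{y(F)},
\end{align}
where the sum is over fold sets. All the coefficients are monic, so leading terms never cancel in a product of standard basis elements.

Let $H_i$ be the wall separating $s_1\cdots s_{i-1}$ from $s_1\cdots s_i$. The next lemma is a simple instance of the link between folds and intersecting walls that underlies~\cite{CH}.

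\begin{lemma}\label{lem:meet}
If $i<j$ are consecutive elements of a fold set, then $H_i$ and $H_j$ meet.
\end{lemma}

\begin{proof}
Let $\al=\al_{s_j}$ and $\beta=s_{j-1}\cdots s_{i+1}\al_{s_i}$. These are positive roots, and $s_1\cdots s_{j-1}$ maps them to roots of $H_j$ and~$H_i$. The fold conditions at $j$ and $i$ say that $y_j^{-1}\al$ and $y_j^{-1}\beta$ are negative, so $(\al,\beta)>-1$ by~(W2). The positive roots $\al$ and $s_j\beta$ are both made negative by $s_i\cdots s_j$, so also $-(\al,\beta)=(\al,s_j\beta)>-1$.
\end{proof}

\subsection{The asymptotic algebra of the lowest cell}

Let
$$N=\max\{L(w_I)\mid W_I\text{ finite}\}\quad\text{and}\quad\cI=\{I\subseteq S\mid W_I\text{ finite},\ L(w_I)=N\}.$$
Each $I\in\cI$ is a maximal spherical subset of~$S$. Hence a descent set containing $I$ is equal to~$I$.

\begin{thm}[{\cite[Theorem~1.5 and Proposition~4.1]{HX}}]\label{thm:HX}
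\leavevmode
\begin{enumerate}
\item[$(1)$] We have $\deg\Tr(T_xT_yT_z)\leq N$ for all $x,y,z\in W$.
\item[$(2)$] Let $x\neq e$. Suppose that for each $s\in D_R(x)$ there are $y,z\in W$ with
$$\deg\Tr(T_xT_yT_z)=N\quad\text{and}\quad \deg\Tr(T_{xs}T_yT_z)=N-L(s).$$
Then $D_R(x)\in\cI$.
\end{enumerate}
\end{thm}

Part (2) is the implication (ii)$\Rightarrow$(i) of \cite[Proposition~4.1]{HX}, in the case where the integers denoted there by $D_z$ and $D_x$ are equal to~$N$.

Let $\ga_{x,y,z}\in\ZZ_{\geq0}$ be the coefficient of $\sq^N$ in $\Tr(T_xT_yT_z)$. Then
$$\ga_{x,y,z}=\ga_{y,z,x}=\ga_{z^{-1},y^{-1},x^{-1}}.$$
Let $\De$ be the set of $x\in W$ with $\ga_{x,y,z}\neq0$ for some $y,z$. By Theorem~\ref{thm:HX}(1) and triangularity, the coefficient of $C_z$ in $C_xC_y$ has degree at most $N$, and its $\sq^N$-coefficient is $\ga_{x,y,z^{-1}}$. Thus $\De$ is the set on which Lusztig's $\mathbf a$-function equals~$N$. It is the lowest two-sided cell (see~\cite{Xi:12,Xie:17}).

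The asymptotic algebra $\cJ_\De$ has $\ZZ$-basis $(\st_w)_{w\in\De}$ and multiplication
$$\st_x\st_y=\sum_z\ga_{x,y,z^{-1}}\st_z.$$
Associativity follows by taking coefficients of $\sq^{2N}$ in triple products. We put $\st_w=0$ for $w\notin\De$. Call a fold set \textit{maximal} if it has weight~$N$. By~(\ref{eq:folds}), for all $x,y\in W$ and any reduced word for $x$ we have
\begin{align}\label{eq:Jfolds}
\st_x\st_y=\sum_{F\text{ maximal}}\st_{y(F)}.
\end{align}
In particular, for $I\in\cI$ the product $\st_{w_I}\st_y$ is $\st_y$ if $D_L(y)=I$, and is $0$ otherwise.

Let $\langle\cdot,\cdot\rangle$ be the inner product for which the $\st_w$ are orthonormal, and let $*$ be the anti-involution with $\st_w^*=\st_{w^{-1}}$. The symmetries of $\ga$ give
\begin{align}\label{eq:adj}
\langle AB,C\rangle=\langle B,A^*C\rangle=\langle A,CB^*\rangle\quad\text{for }A,B,C\in\cJ_\De.
\end{align}

\section{Cores and the spherical Hecke algebra}\label{sec:2}

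\subsection{Cores}

\begin{defn}
A \textit{core} of $w\in W$ is a residue, of type belonging to $\cI$, all of whose walls separate $e$ from~$w$.
\end{defn}

\begin{lemma}\label{lem:core}
Let $I\in\cI$.
\begin{enumerate}
\item[$(1)$] If the lengths add in $uw_I$ and in $w_Iv$, then they add in $w=uw_Iv$. Moreover $w\in\De$, $D_L(w)=D_L(uw_I)$ and $D_R(w)=D_R(w_Iv)$.
\item[$(2)$] Let $u$ be the shortest element of $uW_I$. Then $uW_I$ is a core of $w$ if and only if $w=u\cdot w_I\cdot v$ for some~$v$.
\item[$(3)$] Two distinct residues with types in $\cI$ have different sets of walls.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The coefficient $f$ of $T_{w_I}$ in $T_{w_I}^2$ has degree~$N$, and $fT_{uw_I}T_v$ is a summand of $T_{uw_I}T_{w_Iv}$. If the lengths did not add, then $T_{uw_I}T_v$ would have a coefficient of positive degree, contradicting Theorem~\ref{thm:HX}(1). So they add, and $w\in\De$. If $s\notin D_L(uw_I)$, then the same statement with $su$ in place of $u$ gives $s\notin D_L(w)$. Hence $D_L(w)=D_L(uw_I)$, and similarly on the right.

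(2) If $uW_I$ is a core of $w$, then its chamber nearest to $w$ is $uw_I$. Thus $u^{-1}w=w_I\cdot v$, and (1) applies. The converse is clear.

(3) Let $Q\neq Q'$ have types $I,J\in\cI$, and choose $c\in Q$ and $c'\in Q'$ as far apart as possible. Then $c^{-1}c'$ has left descent set $I$, and $c^{-1}c'=u\cdot w_J$ with $u\neq e$. For $s\in D_L(u)$ the wall between $c$ and $cs$ cuts $Q$ but not~$Q'$.
\end{proof}

If $D_R(x)=D_L(y)=I\in\cI$ we write
$$x\circ y=xw_Iy.$$
This partial product is associative, and $L(x\circ y)=L(x)+L(y)-N$. The cores of $w$ correspond bijectively to the factorisations $w=x\circ y$. If $w=a\cdot x\cdot b$ and $Q$ is a core of $x$, then $aQ$ is a core of~$w$. Let
\begin{align*}
\La&=\{w\in W\mid D_L(w)\in\cI\text{ and }D_R(w)\in\cI\},\\
\sB&=\{b\in W\mid D_R(b)\in\cI\text{ and $b$ has exactly one core}\}.
\end{align*}
Under $\circ$ the set $\La$ is a category with object set $\cI$ and identities~$w_I$. We say that $w\in\La$ goes \textit{from} $D_L(w)$ \textit{to} $D_R(w)$. An element $w$ \textit{begins with} $x$ if $w=x\circ y$ for some $y$, and \textit{ends with} $x$ if $w=y\circ x$ for some~$y$.

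\subsection{Cell factorisation and the canonical trace}

\begin{prop}\label{prop:fact}
An element lies in $\De$ if and only if it has a core. If $b\in\sB$, $D_L(y)=D_R(b)$ and $w\in W$, then
\begin{align}\label{eq:units}
\st_b\st_y=\st_{b\circ y}\quad\text{and}\quad
\st_{b^{-1}}\st_w=\begin{cases}\st_{y'}&\text{if $w=b\circ y'$}\\0&\text{if $w$ does not begin with $b$.}\end{cases}
\end{align}
Each $w\in\De$ begins with exactly one element of~$\sB$.
\end{prop}

\begin{proof}
Let $x\in\De$ with $D_R(x)\notin\cI$. Since $N>0$ we have $x\neq e$, so the condition in Theorem~\ref{thm:HX}(2) fails for some $s\in D_R(x)$. We claim that $\st_x\st_w=\st_{xs}\st_{sw}$ for all $w\in W$. If $sw>w$ then $T_xT_w=T_{xs}T_{sw}$. If $sw<w$ then
$$T_xT_w=T_{xs}T_{sw}+\xi_sT_{xs}T_w,$$
and by the choice of $s$ the second summand has no coefficient of degree~$N$. This proves the claim, and in particular $xs\in\De$.

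By induction, each $x\in\De$ can be written as $x=x_0\cdot v$, where $D_R(x_0)\in\cI$ and $\st_x\st_w=\st_{x_0}\st_{vw}$ for all~$w$. Thus $x$ has a core. The converse is Lemma~\ref{lem:core}(1).

Now take $x=b^{-1}$ and $I=D_R(b)$. The only core of $x$ is $W_I$, so $x_0=w_I$. Hence $\st_{b^{-1}}\st_w$ is $\st_{vw}$ if $D_L(vw)=I$, in which case $w=b\circ(vw)$, and it is $0$ otherwise. This is the second formula in~(\ref{eq:units}), and the first follows from~(\ref{eq:adj}).

A factorisation $w=b\circ y$ with $L(b)$ minimal has $b\in\sB$. Suppose that also $w=c\circ y'$ with $c\in\sB$. Then $\langle\st_b\st_y,\st_c\st_{y'}\rangle=1$, so $\st_{b^{-1}}\st_c\neq0$. Therefore $c$ begins with $b$, and $c=b$ because $c$ has only one core.
\end{proof}

It follows that each $w\in\De$ is uniquely of the form $b\circ m\circ c^{-1}$ with $b,c\in\sB$ and $m\in\La$. Moreover
\begin{align}\label{eq:matrix}
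\st_{b\circ m\circ c^{-1}}=\st_b\st_m\st_c^*\quad\text{and}\quad\st_c^*\st_b=\delta_{b,c}\,\st_{w_{D_R(b)}}.
\end{align}
So $\cJ_\De$ is a generalised matrix ring over $\cJ_\La=\mathrm{span}_\ZZ\{\st_m\mid m\in\La\}$. The latter is a ring with identity $\mathbf 1=\sum_{I\in\cI}\st_{w_I}$. Define
$$\Tr^\infty(A)=\sum_{b\in\sB}\langle A,\st_{b\circ b^{-1}}\rangle\quad\text{for }A\in\cJ_\De.$$
Then $\Tr^\infty(AB^*)=\langle A,B\rangle$. This property characterises $\Tr^\infty$, so it agrees with the canonical trace of \cite[Section~5.1]{CGLP} when P1--P15 hold. For $A\in\cJ_\La$ we have $\Tr^\infty(A)=\langle A,\mathbf 1\rangle$.

\subsection{The spherical Hecke algebra}

For $I\in\cI$ let $\pi_I=\sq^{-N}\sum_{u\in W_I}\sq^{2L(u)}$, so that $C_{w_I}^2=\pi_IC_{w_I}$. The module $\cH_{IJ}=C_{w_I}H\cap HC_{w_J}$ has basis $\{C_w\mid w\in\La\text{ from $I$ to $J$}\}$ (see~\cite{Lus:03}). The \textit{spherical Hecke algebra} is
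$$\cH=\bigoplus_{I,J\in\cI}\cH_{IJ},\qquad h\star h'=\pi_J^{-1}hh'\quad\text{for $h\in\cH_{IJ}$ and $h'\in\cH_{JK}$},$$
with all other products equal to zero.

\begin{prop}\label{prop:satake}
The map $C_w\mapsto\st_w$ is an isomorphism of $\sR$-algebras $\cH\cong\sR\otimes\cJ_\La$.
\end{prop}

\begin{proof}
Let $C_x\in\cH_{IJ}$ and $C_y\in\cH_{JK}$. Then $C_xC_y\in HC_{w_J}^2H\subseteq\pi_JH$. The element $\pi_J$ is bar-invariant and monic of degree~$N$. Hence the coefficient of $C_z$ in $C_x\star C_y$ is a bar-invariant element of $\sR$ of degree at most~$0$. It is therefore a constant, namely $\ga_{x,y,z^{-1}}$.
\end{proof}

\section{Long atoms}\label{sec:3}

\subsection{The product rule}

An \textit{atom} is an element of $\La$ with exactly two cores. Equivalently, it is a non-identity arrow that is not a composite of two non-identity arrows. If the atom $g$ goes from $I$ to $J$, then its \textit{first core} is $W_I$ and its \textit{last core} is~$gW_J$.

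\begin{defn}\label{def:long}
An atom $g$ is \textit{long} if there is no sequence of $N$ walls of $g$ that starts with a wall of the first core, ends with a wall of the last core, and has consecutive terms equal or meeting. Let $\cG$ be the set of long atoms.
\end{defn}

The set $\cG$ is closed under inversion. The two cores of a long atom $g$ have no common wall. So deleting a first letter of $g$ destroys the first core and keeps the last one, that is,
\begin{align}\label{eq:trim}
sg\in\sB\quad\text{for all $g\in\cG$ and $s\in D_L(g)$}.
\end{align}

\begin{lemma}\label{lem:isolated}
If $w$ begins with a long atom $g$, then it begins with no other atom.
\end{lemma}

\begin{proof}
Suppose that $w$ begins with the atom $h=u\cdot w_K$, where $K=D_R(h)$. Then $u\neq e$. Choose $s\in D_L(u)$, so that $sh\in\sB$. Since $s\in D_L(w)=D_L(g)$, we also have $sg\in\sB$ by~(\ref{eq:trim}). The element $sw$ begins with both $sg$ and $sh$, and so $g=h$ by Proposition~\ref{prop:fact}.
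\end{proof}

\begin{thm}\label{thm:rule}
Let $g\in\cG$, and let $x,y\in W$ with $D_R(x)=D_L(g)$ and $D_L(y)=D_R(g)$. Then
$$
\st_{x\circ g}\st_y=\begin{cases}\st_{x\circ g\circ y}+\st_x\st_{y'}&\text{if $y=g^{-1}\circ y'$}\\
\st_{x\circ g\circ y}&\text{if $y$ does not begin with $g^{-1}$.}\end{cases}
$$
\end{thm}

\begin{proof}
Let $I=D_L(g)$ and write $x=u\cdot w_I$, so that $x\circ g=u\cdot g$. Choose reduced words $u=s_1\cdots s_k$ and $g=s_{k+1}\cdots s_n$, the second starting with a reduced word for~$w_I$. Let $H_1,\dots,H_n$ be the walls crossed by $s_1\cdots s_n$, and let $Q=uW_I$.
\smallskip

\noindent\textit{Claim 1: If $i\leq k<j$ and $H_i$ meets $H_j$, then $H_j$ equals or meets a wall of~$Q$.}
\smallskip

Suppose not. Then step $j$ comes after all the walls of $Q$ have been crossed. Let $R$ be a spherical residue cut by $H_i$ and~$H_j$. By~(W1), every wall of $Q$ separates $e$ from every chamber $c\in R$. By Lemma~\ref{lem:core}(2) each such $c$ has the form $u\cdot w_I\cdot v$, and so $H_i$ separates $e$ from~$c$. This is impossible because $H_i$ cuts~$R$.
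\smallskip

\noindent\textit{Claim 2: A maximal fold set $F$ for $s_1\cdots s_n$ and $y$ with $n\in F$ is contained in $\{k+2,\dots,n\}$.}
\smallskip

List $F$ as $n=i_1>i_2>\cdots$, and suppose that $r$ is least with $i_r\leq k+1$. Then $2\leq r\leq N$, because the weights are positive integers. By Lemma~\ref{lem:meet}, consecutive terms of $H_{i_1},\dots,H_{i_r}$ meet. If $i_r=k+1$ then $H_{i_r}$ is a wall of~$Q$. If $i_r\leq k$ then Claim~1 allows us to replace $H_{i_r}$ by a wall of~$Q$. In both cases, after translating by $u^{-1}$ and reversing the sequence, we contradict Definition~\ref{def:long}.
\smallskip

We now apply~(\ref{eq:Jfolds}). The maximal fold sets not containing $n$ are the maximal fold sets for $s_1\cdots s_{n-1}$ and~$s_ny$. By~(\ref{eq:trim}) we have $c=s_ng^{-1}\in\sB$, and $s_1\cdots s_{n-1}=x\circ c^{-1}$. By~(\ref{eq:units}) these sets contribute
$$\st_{x\circ c^{-1}}\st_{s_ny}=\st_x\st_{c^{-1}}\st_{s_ny}.$$
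This equals $\st_x\st_{y'}$ if $s_ny=c\circ y'$, which means $y=g^{-1}\circ y'$, and it is $0$ otherwise.

By Claim~2, a maximal fold set containing $n$ is a maximal fold set for $b=s_{k+2}\cdots s_n\in\sB$ and~$y$. Since $\st_b\st_y=\st_{b\circ y}$, there is exactly one set of the latter kind. It does contain $n$, because $bs_n$ has no core and so is not in~$\De$. As a fold set for the whole word its end is $s_1\cdots s_{k+1}(b\circ y)=x\circ g\circ y$.
\end{proof}

Applying $*$ gives the mirror image of Theorem~\ref{thm:rule}. In particular,
\begin{align}\label{eq:mirror}
\st_x\st_{g\circ y}=\st_{x\circ g\circ y}\quad\text{if $x$ does not end with $g^{-1}$}.
\end{align}

\subsection{Existence of long atoms}

In this subsection $W$ is irreducible and neither finite nor affine. In particular $|S|\geq3$. We first find a hyperbolic direction in~$W$.

\begin{lemma}\label{lem:axis}
There are $s\in S$ and an element $\theta\in W$ of infinite order such that:
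\begin{enumerate}
\item[$(1)$] either $\theta=st$ with $t\in S$ and $m_{st}=\infty$, or $\theta\al_s=\al_s$;
\item[$(2)$] if $\al,\beta\in\Phi$ are not fixed by $\theta$, then for all but finitely many $k\in\ZZ$ the walls of $\al$ and $\theta^k\beta$ are distinct and do not meet.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose first that $m_{st}=\infty$ for some $s,t\in S$. Put $\theta=st$ and $\delta=\al_s+\al_t$. We have $(\delta,\al_r)\leq0$ for all $r\in S$, with equality exactly when $r\in\{s,t\}$ or $r$ commutes with $s$ and~$t$. So a root orthogonal to $\delta$ is either fixed by $\theta$ or lies in $\Phi_{\{s,t\}}$, and in the second case it has product $\pm1$ with $\al_s$ and with~$\al_t$. From $\theta v=v-2(v,\delta)\al_s-2(v,\al_t)\delta$ we obtain
$$(\al,\theta^k\beta)=(\al,\beta)-2k\big[(\al,\al_s)(\beta,\delta)+(\al,\delta)(\beta,\al_t)\big]-2k(k-1)(\al,\delta)(\beta,\delta).$$
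For $\al,\beta$ not fixed by $\theta$ this is a nonconstant polynomial in $k$, unless both lie in $\Phi_{\{s,t\}}$. In that case $|(\al,\theta^k\beta)|=1$ and $\theta^k\beta=\beta\pm2k\delta$. So (2) holds.

Now suppose that all $m_{st}$ are finite. Let $P\subseteq S$ be minimal such that the form is not positive semidefinite on $V_P=\mathrm{span}\{\al_s\mid s\in P\}$. Then $P$ is connected and $|P|\geq3$. The form on $V_P$ is nondegenerate, since otherwise $V_P$ would be the sum of its radical and some $V_{P\setminus\{s\}}$. Hence $W_P$ acts on hyperbolic space of dimension $|P|-1$ with a simplex of finite volume as fundamental domain \cite[\S6.8]{Hum:90}. This simplex is compact if $|P|=3$.

Fix $s\in P$. The mirror of $s$ is tiled by facets of finite volume, and these fall into finitely many orbits under its stabiliser. The stabiliser therefore acts on the mirror as a lattice, and so contains a hyperbolic element~$\theta$. After squaring we have $\theta\al_s=\al_s$.

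Let $\eta_\pm\in V_P$ be the isotropic eigenvectors of $\theta$, with eigenvalues $\lambda^{\pm1}$ and $\lambda>1$. Then $(\eta_+,\eta_-)\neq0$. Since $\theta$ is trivial on $V_P^\perp$, its powers are bounded on $U=\{\eta_+,\eta_-\}^\perp\subseteq V$. Write a root as $\al=a_+\eta_++a_-\eta_-+\al'$ with $\al'\in U$. If $a_+a_-=0$, then the $\theta$-orbit of $\al$ is bounded in one direction. It is then finite, since a bounded subset of $V$ contains only finitely many roots~\cite{HLR:14}.

The span of the roots with finite orbit is spanned by finitely many of them. Replacing $\theta$ by a power, we may thus assume that all these roots are fixed. Any other two roots $\al,\beta$ have nonzero coordinates $a_\pm,b_\pm$, and
$$(\al,\theta^k\beta)=(\eta_+,\eta_-)\big(a_-b_+\lambda^k+a_+b_-\lambda^{-k}\big)+O(1).$$
This proves~(2).
\end{proof}

Call a wall \textit{fixed} if its roots are fixed by~$\theta$.

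\begin{lemma}\label{lem:generic}
For each $I\in\cI$ there is a residue of type $I$ that is cut by no fixed wall.
\end{lemma}

\begin{proof}
Let $V_0$ be the radical of the form. Benoist and de la Harpe~\cite{BH:04} proved that the Zariski closure $G$ of $W$ is the group of all isometries of $V$ acting trivially on~$V_0$. Since $\dim V/V_0\geq3$, the identity component $G^\circ$ acts irreducibly on $V/V_0$.

The subspace $\ker(\theta-1)$ is proper and contains~$V_0$. So for each root $\al$ the set $\{x\in G^\circ\mid\theta x\al=x\al\}$ is a proper closed subset of~$G^\circ$. As $W\cap G^\circ$ is dense in the irreducible variety $G^\circ$, some $x\in W\cap G^\circ$ avoids these subsets for all of the finitely many $\al\in\Phi_I$. The residue $xW_I$ has the required property.
\end{proof}

\begin{thm}\label{thm:exist}
If $L(s)<N$ for all $s\in S$, then $\cG$ is infinite. In every case there are $g,h\in\cG$ with $D_L(g)=D_L(h)$ and $h\notin\{g,g^{-1}\}$.
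\end{thm}

\begin{proof}
Suppose first that $L(s)=N$ for some $s\in S$. Conjugate generators have equal weights, so the wall of $s$ cuts no spherical residue of rank at least~$2$. Hence it meets no other wall, and every atom from $\{s\}$ is long. Each $t\neq s$ gives such an atom, namely $st$ if $L(t)=N$ and $sts$ otherwise. Two different choices of $t$ give $g$ and~$h$.

Now assume that $L(s)<N$ for all $s\in S$. It suffices to show that $\cG$ is infinite. Take $s,\theta$ from Lemma~\ref{lem:axis}, fix $I\in\cI$, and take a residue $R$ from Lemma~\ref{lem:generic}. Let $\cF$ be the finite set of walls that separate two chambers of $R\cup\theta R$. None of them is fixed, because a fixed wall does not cut $R$ and $\theta$ preserves each of its sides. Let $\cF'$ be the finite set of walls that separate $e$ or $s$ from a chamber of~$R$. By Lemma~\ref{lem:axis}(2) there is $M\geq1$ such that, whenever $|i|\geq M$,
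\begin{align}\label{eq:far}
\text{no wall in $\theta^i\cF$ equals or meets a wall in $\cF$,}\quad\text{and}\quad\theta^i\cF\cap\cF'=\emptyset.
\end{align}

Let $k\geq(N+4)M$. Choose $c\in R$ and $c'\in\theta^kR$ as far apart as possible, so that $w=c^{-1}c'\in\La$. We translate the walls and cores of $w$ by $c$, so that they lie between $c$ and~$c'$. Each wall $Y$ separating $c$ from $c'$ lies in $\theta^{\iota(Y)}\cF$ for some index $0\leq\iota(Y)\leq k$. We fix such indices, taking $\iota=0$ on the walls of $R$ and $\iota=k$ on the walls of $\theta^kR$. By~(\ref{eq:far}), the indices of two meeting walls differ by less than~$M$.
\smallskip

\noindent\textit{Claim: No core $Q$ of $w$ has a wall with index in $[2M,k-2M]$.}
\smallskip

Suppose that it does. The walls of $Q$ meet pairwise, so all their indices lie in $[M,k-M]$. By~(\ref{eq:far}) none of them belongs to $\cF'$ or to $\theta^k\cF'$. Hence each wall of $Q$ separates $\{e,s\}$ from $\{\theta^k,\theta^ks\}$.

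Suppose that $\theta=st$ with $m_{st}=\infty$. Then no two walls of $\theta^k$ meet. This is a contradiction, because $Q$ has rank at least $2$ by the assumption on the weights.

Suppose instead that $\theta\al_s=\al_s$. Let $K$ be the type of $Q$, and let $d(a)$ be the distance from a chamber $a$ to~$Q$. Lemma~\ref{lem:core}(2) gives
$$\ell(a^{-1}b)=d(a)+\ell(w_K)+d(b)\quad\text{for $a\in\{e,s\}$ and $b\in\{\theta^k,\theta^ks\}$}.$$
Therefore $\ell(\theta^k)+\ell(s\theta^ks)=\ell(\theta^ks)+\ell(s\theta^k)$. But $\theta^k$ fixes $\al_s$, so the left side is $2\ell(\theta^k)$ and the right side is $2\ell(\theta^k)+2$. This proves the claim.
\smallskip

It follows that each core of $w$ is either \textit{early}, with all indices less than $2M$, or \textit{late}, with all indices greater than $k-2M$. The core $R$ is early and the core $\theta^kR$ is late. So a factorisation of $w$ into atoms contains an atom $g_k$ whose first core is early and whose last core is late. Along a sequence of $N$ walls as in Definition~\ref{def:long} the index changes by less than $NM\leq k-4M$. Hence $g_k$ is long.

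By Lemma~\ref{lem:core}(3), the early cores belong to a finite set of residues independent of~$k$. Likewise the late cores belong to the translate by $\theta^k$ of such a set. Thus $\ell(g_k)\to\infty$, and $\cG$ is infinite.
\end{proof}

\section{The free Satake isomorphism}\label{sec:4}

Let $\La_0$ be the set of elements of $\La$ that cannot be written as $x\circ g\circ y$ with $g\in\cG$. It is closed under inversion and contains the identities. Put
$$\cJ_0=\mathrm{span}_\ZZ\{\st_m\mid m\in\La_0\}\quad\text{and}\quad E=\bigoplus_{I\in\cI}\ZZ\st_{w_I}.$$
Let $\ZZ\langle\cG\rangle$ be the path algebra of the quiver with vertex set $\cI$ and arrow set~$\cG$. We identify its subring of trivial paths with~$E$.

\begin{lemma}\label{lem:subring}
The module $\cJ_0$ is a subring of $\cJ_\La$.
\end{lemma}

\begin{proof}
We use~(\ref{eq:adj}) and the positivity of the structure constants. Suppose that $\st_z$ occurs in $\st_a\st_m$, where $a,m\in\La_0$ and $z\notin\La_0$. Write $z=x\circ g\circ y$ with $g\in\cG$ and $L(x)$ minimal, so that $x\in\La_0$. By~(\ref{eq:mirror}), $\st_m$ occurs in
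$$\st_{a^{-1}}\st_z=\st_{a^{-1}}\st_x\st_{g\circ y}.$$
So $\st_m$ occurs in $\st_{x'}\st_{g\circ y}$ for some $\st_{x'}$ occurring in $\st_{a^{-1}}\st_x$. Since $m\in\La_0$, equation~(\ref{eq:mirror}) forces $x'$ to end with~$g^{-1}$. Now $\st_{a^{-1}}$ occurs in $\st_{x'}\st_{x^{-1}}$, which equals $\st_{x'\circ x^{-1}}$ by Theorem~\ref{thm:rule}. This contradicts $a\in\La_0$.
\end{proof}

\begin{lemma}\label{lem:normal}
Each $w\in\La$ has a unique \emph{normal form}
$$w=m_0\circ g_1\circ m_1\circ\cdots\circ g_k\circ m_k\quad\text{with $k\geq0$, $m_i\in\La_0$ and $g_i\in\cG$}.$$
For $m\in\La_0$, the product $\st_m\st_w$ is obtained by expanding $\st_m\st_{m_0}$ in $\cJ_0$ and leaving the remaining factors unchanged.
\end{lemma}

\begin{proof}
Existence follows by induction on $L(w)$. The last statement follows from~(\ref{eq:mirror}) and Lemma~\ref{lem:subring}.

For uniqueness, suppose that $m\circ g\circ y=m'\circ g'\circ y'$ with $m,m'\in\La_0$ and $g,g'\in\cG$. By~(\ref{eq:mirror}) and~(\ref{eq:adj}) we have $\langle\st_{m'}^*\st_m\st_{g\circ y},\st_{g'\circ y'}\rangle=1$. Hence $m''\circ g\circ y=g'\circ y'$ for some $m''\in\La_0$ with $\st_{m''}$ occurring in $\st_{m'}^*\st_m$. By Lemma~\ref{lem:isolated}, $m''$ is an identity and $g=g'$. Then $\langle\st_m,\st_{m'}\rangle\neq0$, so $m=m'$ and $y=y'$. Induction completes the proof.
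\end{proof}

\begin{thm}\label{thm:free}
The inclusion of $\cJ_0$ and the assignment $g\mapsto\st_g$ induce an isomorphism of rings
$$\cJ_0*_E\ZZ\langle\cG\rangle\xrightarrow{\ \sim\ }\cJ_\La.$$
Hence the spherical Hecke algebra $\cH$ is isomorphic to $\sR\otimes(\cJ_0*_E\ZZ\langle\cG\rangle)$.
\end{thm}

\begin{proof}
The free product is spanned by the composable monomials $\st_{m_0}g_1\st_{m_1}\cdots g_k\st_{m_k}$. Evaluate the image of such a monomial from right to left, using Lemma~\ref{lem:normal} and Theorem~\ref{thm:rule} with $x$ an identity. The result is $\st_{m_0\circ g_1\circ\cdots\circ m_k}$ plus terms whose normal forms have fewer than $k$ long atoms. By Lemma~\ref{lem:normal} these images form a basis of~$\cJ_\La$. The second statement follows from Proposition~\ref{prop:satake}.
\end{proof}

Let $\Bbbk$ be a field, and specialise $\sq$ to a unit of $\Bbbk$ at which no $\pi_J$ with $J\in\cI$ vanishes (for instance, any positive real number). Write $H_\Bbbk$ for the specialised algebra, and put $e_I=\pi_I^{-1}C_{w_I}$.

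\begin{cor}\label{cor:onto}
Let $W$ be irreducible and neither finite nor affine, with $L(s)<N$ for all $s\in S$. For each $I\in\cI$ the algebra $e_IH_\Bbbk e_I$ maps onto a free associative $\Bbbk$-algebra of infinite rank. In particular it is not finitely generated.
\end{cor}

\begin{proof}
The maps $h\mapsto\pi_K^{-1}h$ on $\cH_{JK}$ identify $\Bbbk\otimes\cH$ with $\bigoplus_{J,K}e_JH_\Bbbk e_K$. The character $T_w\mapsto\sq^{L(w)}$ then gives a homomorphism $\chi:\Bbbk\otimes\cH\to\mathrm{Mat}_\cI(\Bbbk)$, which sends $e_Je_K\in e_JH_\Bbbk e_K$ to the matrix unit $E_{JK}$.

The finitely many elements $e_Je_K$ lie in the subalgebra generated by $\cJ_0$ and a finite subset $\cG_1\subseteq\cG$. Let $\mathcal A$ be the free algebra on symbols $X_g$ with $g\in\cG\setminus\cG_1$. It has infinite rank by Theorem~\ref{thm:exist}. By Theorem~\ref{thm:free} there is a homomorphism $\Bbbk\otimes\cH\to\mathrm{Mat}_\cI(\mathcal A)$ that agrees with $\chi$ on $\cJ_0$ and $\cG_1$, and sends each other long atom $g$ from $J$ to $K$ to $X_gE_{JK}$. Its image contains all the matrix units, so it is surjective. Now restrict to the $(I,I)$ corner.
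\end{proof}

\section{The asymptotic Plancherel Theorem}\label{sec:5}

\subsection{The canonical trace on the free product}

The following recursion is the one satisfied by a semicircular system that is free from $\cJ_0$ (compare~\cite{VDN}). Together with Theorem~\ref{thm:free} and~(\ref{eq:matrix}), it determines $\Tr^\infty$ from its restriction to~$\cJ_0$.

\begin{thm}\label{thm:wick}
Let $g\in\cG$ go from $I$ to $J$. For $g_1,\dots,g_k\in\cG$ and $A_0,\dots,A_k\in\cJ_0$ we have
\begin{multline*}
\Tr^\infty(\st_gA_0\st_{g_1}A_1\cdots\st_{g_k}A_k)\\
=\sum_{j:\,g_j=g^{-1}}\Tr^\infty(A_0\st_{g_1}\cdots A_{j-1}\st_{w_J})\,\Tr^\infty(\st_{w_I}A_j\st_{g_{j+1}}\cdots A_k).
\end{multline*}
\end{thm}

\begin{proof}
Let $\rho$ be the linear operator on $\cJ_\La$ with $\rho(\st_{y\circ g^{-1}})=\st_y$, and with $\rho(\st_w)=0$ if $w$ does not end with~$g^{-1}$. Then
$$\Tr^\infty(\st_gB)=\langle B,\st_{g^{-1}}\rangle=\Tr^\infty(\rho(B))\quad\text{for }B\in\cJ_\La.$$
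By Lemma~\ref{lem:normal}, $\rho$ vanishes on $\cJ_0$ and commutes with left multiplication by~$\cJ_0$. Let $h\in\cG$. By Theorem~\ref{thm:rule} and uniqueness of normal forms, $\rho(\st_h\st_w)=\st_h\rho(\st_w)$ unless $w$ is an identity. Evaluating on the identities gives
$$\rho(\st_hB)=\st_h\rho(B)+\delta_{h,g^{-1}}\Tr^\infty(\st_{w_I}B)\,\st_{w_J}.$$
The formula follows by moving $\rho$ through the product from left to right.
\end{proof}

\subsection{The spectral decomposition}

By~(\ref{eq:Jfolds}) and~(\ref{eq:adj}), the matrix of multiplication by $\st_x$ has nonnegative entries, with row and column sums at most $2^{\ell(x)}$. So left and right multiplications extend to commuting bounded operators on the complex Hilbert space $\ell^2(\De)$.

Let $\cM_\De$ be the von Neumann algebra generated by the left action of $\cJ_\De$ on $\ell^2(\De)$, and define $\cM_\La$ on $\ell^2(\La)$ in the same way. The vector $\mathbf 1$ is cyclic for the right action, hence separating for $\cM_\La$, and $\Tr^\infty$ extends to a faithful normal trace on~$\cM_\La$. Put $\cM_I=\st_{w_I}\cM_\La\st_{w_I}$.

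A Plancherel formula is a decomposition of the trace over the spectrum of the centre. In affine type $\cM_I$ is commutative. The next theorem shows that the opposite extreme occurs for every other infinite irreducible type.

\begin{thm}\label{thm:factor}
Let $W$ be irreducible and neither finite nor affine.
\begin{enumerate}
\item[$(1)$] If there are long atoms $g,h$ from $I$ with $h\notin\{g,g^{-1}\}$, then $\cM_I$ is a $\mathrm{II}_1$ factor. This holds for at least one $I\in\cI$.
\item[$(2)$] If the automorphisms of $(W,S,L)$ act transitively on $\cI$, for instance if $|\cI|=1$, then $\cM_\De$ is a factor of type~$\mathrm{II}$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) The last assertion is Theorem~\ref{thm:exist}. Put $X=\st_g\st_{g^{-1}}$ and $d=g\circ g^{-1}$.
\smallskip

\noindent\textit{Claim: Left multiplication by $X$ has no eigenvector in $\st_{w_I}\ell^2(\La)$.}
\smallskip

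Each element of $\La$ from $I$ is uniquely of the form $d^{\circ i}\circ y$, where $i\geq0$ and $y$ does not begin with~$d$. Fix $y$. By Theorem~\ref{thm:rule}, $X$ acts on the span of the $\st_{d^{\circ i}\circ y}$ by the tridiagonal matrix with off-diagonal entries $1$ and diagonal $(\epsilon,2,2,\dots)$. Here $\epsilon=2$ if $y$ begins with $g$, and $\epsilon=1$ otherwise. A square-summable eigenvector would be proportional to $(r^i)_{i\geq0}$ with $0<|r|<1$, and would have eigenvalue $2+r+r^{-1}$. The first row then gives $r^{-1}=\epsilon-2\in\{-1,0\}$, which is impossible. This proves the claim.
\smallskip

Let $z$ be central in $\cM_I$, and let $\zeta\in\ell^2(\La)$ be the image of the vector $\st_{w_I}$ under~$z$. Then $X\zeta=\zeta X$. Let $\La_g$ consist of the identities and all composites of $g$ and~$g^{-1}$. By Lemma~\ref{lem:normal}, each $w\in\La\setminus\La_g$ is uniquely of the form $a\circ c\circ b$, where $a,b\in\La_g$ and $c$ is a non-identity that neither begins nor ends with~$g^{\pm1}$.

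Fix $c$. The elements $a\circ c\circ b$ from $I$ to $I$ span a Hilbert tensor product $\mathcal K_1\otimes\mathcal K_2$, where $\mathcal K_1\subseteq\st_{w_I}\ell^2(\La)$ is spanned by the possible $\st_a$ and $\mathcal K_2$ by the possible~$\st_b$. By Theorem~\ref{thm:rule} and its mirror image, left multiplication by $X$ acts through $\mathcal K_1$ and right multiplication acts through~$\mathcal K_2$.

The component of $\zeta$ in this tensor product is thus a Hilbert--Schmidt operator $Z$ intertwining two self-adjoint operators. Then $ZZ^*$ is a compact operator on $\mathcal K_1$ commuting with~$X$. If $Z\neq0$, a finite dimensional eigenspace of $ZZ^*$ contains an eigenvector of $X$, contradicting the claim. Hence $\zeta$ is supported on~$\La_g$.

In the same way $\zeta$ is supported on $\La_h$. By Lemma~\ref{lem:normal}, $\La_g\cap\La_h$ consists of the identities. So $\zeta$ is a multiple of $\st_{w_I}$, and $z$ is a scalar. Thus $\cM_I$ is a factor. It is infinite dimensional and has a finite trace, so it is of type $\mathrm{II}_1$.

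(2) By (1) and symmetry, every $\cM_I$ is a $\mathrm{II}_1$ factor. By~(\ref{eq:matrix}), the left $\cJ_\La$-module $\mathbf 1\ell^2(\De)$ contains $\ell^2(\La)$ and is a direct sum of copies of summands of it. Hence $\st_{w_I}\cM_\De\st_{w_I}\cong\cM_I$. A central element $z\in\cM_\De$ therefore satisfies $z\st_{w_I}=z_I\st_{w_I}$ for scalars~$z_I$.

The longest element $m$ of $W_IW_J$ goes from $I$ to $J$, and $z\st_m=\st_mz$ gives $z_I=z_J$. Finally, by~(\ref{eq:matrix}) the projections $\st_b\st_b^*$ with $b\in\sB$ sum to the identity, and each is equivalent to some~$\st_{w_I}$. Hence $z$ is a scalar.
\end{proof}

\subsection{Concluding remarks and examples}

Two questions about the lowest cell remain. One is to determine the ring $\cJ_0$. The other is whether the transitivity hypothesis in Theorem~\ref{thm:factor}(2) can be dropped. For the second it would be enough to show that left multiplication by each atom from $I$ to $J$ is injective on $\st_{w_J}\ell^2(\La)$, since the projections $\st_{w_I}$ would then all be equivalent.

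\begin{example}
Let $W=W'*\langle s\rangle$, where $W'$ has rank at least $2$ and $L(s)$ exceeds the weight of every element of every finite standard parabolic subgroup of~$W'$. Then $\cI=\{\{s\}\}$. The atoms are the elements $sxs$ with $e\neq x\in W'$, and all of them are long. Thus $\cJ_0=\ZZ$, and the spherical Hecke algebra is the free $\sR$-algebra on the elements $C_{sxs}$. If $x$ is an involution, Theorem~\ref{thm:wick} shows that the even moments of $\st_{sxs}$ are the Catalan numbers and the odd moments vanish. So $\st_{sxs}$ has the Sato--Tate distribution $\frac1{2\pi}\sqrt{4-t^2}\,dt$.
\end{example}

\begin{example}
Let $W$ be of type $\mathsf E_{10}$ with $L=\ell$. Then $N=121$, and $\cI$ consists of a single subset $I$, of type $\mathsf E_8\times\mathsf A_1$. Hence $\cM_\De$ is a factor. Let $G$ be a split Kac-Moody group of this type over a finite field, with standard parabolic subgroup~$P_I$. By Corollary~\ref{cor:onto}, the complex Hecke algebra of the pair $(G,P_I)$ maps onto a free algebra of infinite rank. In particular, the spherical functions of this pair depend on infinitely many free parameters.
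\end{example}

\end{document}
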